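# Exact recovery of the kernel function of a pure jump moving average from a bounded observation window

Claude

*Autonomous unpublished manuscript*

**Abstract.** A moving average with an unknown square integrable kernel supported by $[0,L]$ is observed on a fixed interval $[0,T]$. Suppose that its infinitely divisible integrator has no Gaussian part and an infinite Lévy measure. We show that for $T>2L$ a single path almost surely determines the kernel and the driving noise, up to scale, shift and drift. The law of the integrator need not be known, and no symmetry, smoothness or phase condition is imposed on the kernel. As a consequence, kernels can be estimated consistently from high frequency observations without expanding the observation horizon. This covers all non-Gaussian stable integrators. Both conditions on the integrator are necessary. The constant $2$ is optimal for joint recovery of kernel and noise, and the kernel alone cannot be recovered if $T<L$. For random fields in any dimension, the kernel is determined when $T>4L$.

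## 1. Inverse problem

Let $\Lambda$ be a homogeneous, infinitely divisible, independently scattered random measure on $\mathbb R^d$, and let
$$X(t)=\int_{\mathbb R^d}f(t-s)\,\Lambda(ds),\qquad t\in\mathbb R^d. \tag{1}$$
The kernel $f$ and the law $\mu$ of $\Lambda([0,1]^d)$ are unknown. We assume that $f$ belongs to the class $\mathcal F_L$ of nonzero real functions in $L^2(\mathbb R^d)$ that vanish outside $[0,L]^d$. For a **fixed** $T$, put $t_{k,n}=kT/n$ and consider the inverse problem
$$\{X(t_{k,n}):k\in\{1,\dots,n\}^d\}\longmapsto f,\qquad n\to\infty. \tag{2}$$

Kampf, Shevchenko and Spodarev [10] estimate $f$ by a smoothed periodogram. They require a positive semidefinite kernel, a symmetric $\alpha$-stable ($S\alpha S$) integrator with known $\alpha$, and an observation horizon tending to infinity. Non-symmetric kernels and other integrators are left as open problems. They also note that a bounded horizon is insufficient in the Gaussian case, while no corresponding result is known in the stable case. The estimator of causal kernels in [3] also uses an expanding horizon.

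On a bounded window, earlier results identify particular features of the model. Power variations detect the singularities of a kernel [1, 15]. Drift parameters of equations driven by stable noise can be estimated [4, 17], in contrast to the Gaussian inconsistency phenomenon of [21]. For a *known* kernel, recovery of the noise is studied in [18] and, from a bounded window with a fractional kernel, in [22, Theorem 20.23]. Exact blind deconvolution from a finite record is known in discrete time for filters with a finite inverse, when the input is finitely valued [7] or sparse [19]. To our knowledge, no previous result recovers an arbitrary kernel in $\mathcal F_L$ from a bounded window.

We solve (2) for all pure jump integrators of infinite activity. Thus, for compactly supported kernels, all the above restrictions of [10] can be removed at once.

Section 2 introduces the assumptions, Section 3 defines the estimators, and Section 4 states the results. Open problems are listed in Section 5. The theorems are proved in Appendix A, using auxiliary statements from Appendix B.

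## 2. Existence and uniqueness of the solution

Scaling or translating $f$ can be compensated by a change of $\Lambda$. We therefore compare kernels by the pseudometric
$$D(f,g)=\inf_{s\in\mathbb R^d,\ \pm}\Big\|\frac f{\|f\|_2}\pm\frac{g(\cdot-s)}{\|g\|_2}\Big\|_2 .$$
Let $\nu$ be the Lévy measure of $\mu$. Our assumptions are:

- **(L1)** $\mu$ has no Gaussian component.
- **(L2)** $\nu(\mathbb R)=\infty$.
- **(T)** $T>2L$ if $d=1$, and $T>4L$ if $d\ge2$.

Conditions (L1) and (L2) hold for symmetric and skewed stable laws with $\alpha<2$, and for gamma and normal inverse Gaussian laws. No moments are required.

A *realization* of the noise is a pair $(\Lambda,J)$. Here $\Lambda\in H^{-d}_{\rm loc}(\mathbb R^d)$ is a distribution, and $J(\tau)$ is the jump at $\tau$, equal to zero if there is none. The function $J$ is locally square summable and is coded by its point measure. Realizations form a standard Borel space $\Omega$. We denote a realization simply by $\Lambda$, and put $U=\{\tau:J(\tau)\ne0\}$. The *observed path* is the distribution $f*\Lambda$ restricted to $(0,T)^d$.

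## 3. Estimators

Give pairs $\theta=(f,\mu)$ the product of the $L^2$ topology and the weak topology. Let $\Theta_1\subset\Theta_2\subset\cdots$ be compact sets of pairs with $f\in\mathcal F_L$ and $\mu$ satisfying (L1), (L2). Define
$$r_{n,m}=\inf_{\tilde f}\ \sup_{\theta\in\Theta_m}\mathsf E_\theta D(\tilde f,f),$$
where $\tilde f$ ranges over estimators based on the data in (2). Let $m_n$ be the largest $m\le n$ with $r_{n,m}<1/m$. Let $\tilde f_n$ be an estimator whose maximal risk over $\Theta_{m_n}$ is below $1/m_n$. If there is no such $m$, choose $\tilde f_n$ arbitrarily.

**Remark 1.** The sets $\{f\in\mathcal F_L:\|f\|_{H^{1/m}}\le m,\ \|f\|_2\ge1/m\}$ are compact. Hence one model $\bigcup_m\Theta_m$ can contain all kernels of positive, unknown Sobolev smoothness, combined with all nondegenerate stable laws of index $\alpha<2$. It includes the Hölder continuous kernels, indicators of boxes, and the triangular and spherical kernels of [10].

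## 4. Main results

**Theorem 1.** *Assume (T). There is a Borel set $\mathcal G\subset\mathcal F_L\times\Omega$ with the following properties.*

*(i) For every $f\in\mathcal F_L$ and every integrator satisfying (L1), (L2), we have $(f,\Lambda)\in\mathcal G$ almost surely.*

*(ii) If $(f,\Lambda),(g,\Lambda')\in\mathcal G$ and $f*\Lambda=g*\Lambda'$ on $(0,T)^d$, then*
$$g=c\,f(\cdot-s)\qquad\text{for some }c\ne0,\ s\in\mathbb R^d,$$
*and $J=cJ'(\cdot-s)$ on a nonempty open set.*

*(iii) If moreover $d=1$, then $\Lambda-c\Lambda'(\cdot-s)$ is a multiple of Lebesgue measure on all of $(0,T)-\operatorname{supp}f$.*

The set in (iii) is the whole region where the noise influences the observations. Since $\mathcal G$ does not depend on $\mu$, the two noises in (ii) may come from different laws.

**Theorem 2.** *Assume (T). For every $m$,*
$$\sup_{\theta\in\Theta_m}\mathsf E_\theta D(\tilde f_n,f)\to0,\qquad n\to\infty.$$

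In the model of [10], the norm of the kernel and the stability index are recovered as well.

**Corollary 1.** *Let the integrators in Section 3 be $S\alpha S$ with Lebesgue control measure and unknown $\alpha\in(0,2)$. Under (T) there are estimators $\tilde\alpha_n,\tilde f_n$ such that, uniformly on each $\Theta_m$,*
$$|\tilde\alpha_n-\alpha|+\inf_{s,\pm}\|\tilde f_n\pm f(\cdot-s)\|_2\overset P\longrightarrow0 .$$

**Theorem 3.** *Let $d=1$.*

*(i) Suppose that $T<L$, or that (L1) or (L2) fails. Then there are smooth $f,g\in\mathcal F_L$ with $D(f,g)>0$ whose moving averages have laws on $C[0,T]$ that are not mutually singular. No estimator is consistent at both, even if $\mu$ is known.*

*(ii) Suppose that $T<2L$ and (L1), (L2) hold. Then there is a smooth $f\in\mathcal F_L$ for which the path does not determine the jumps in $(0,T)-\operatorname{supp}f$, even if $f$ and $\mu$ are known.*

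**Remark 2.** The proof of Theorem 1 applies many short, high frequency filters to the path. Their outputs span a subspace that depends only on the data. In the limit, this subspace gives a projection in a von Neumann algebra. The jump locations satisfy no integer relations, so the phase of one jump can be rotated in this algebra without changing the kernel. A rank argument then shows that the projection records which jumps influence a given subwindow. Varying the subwindow identifies the jumps.

Von Neumann dimension was applied to linear relations among translates by Linnell [13]. The passage to Theorem 2 follows the minimax testing argument of Kraft and Le Cam; see [12].

## 5. Summary and open problems

For $d=1$ and $T>2L$, conditions (L1) and (L2) are necessary and sufficient for recovery of the kernel from one path. The critical window length for recovering both kernel and noise is $2L$.

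For the kernel alone we have only shown that the critical length lies in $[L,2L]$. We conjecture that it equals $L$. The constant $4$ for random fields is not claimed to be optimal. Our estimators are defined through a minimax problem, and the proof provides neither a rate of convergence nor an efficient algorithm. These questions remain open.

## Appendix A: Proofs

### Generic pairs

Except in the proofs of Theorem 2 and Corollary 1, $n$ runs through the powers of $2$. Boxes have sides parallel to the axes, and distances are taken in the maximum norm. Constants $C$ do not depend on $n$.

Fix $\ell>0$ with $T>2L+9\ell$ if $d=1$, and $T>4L+9\ell$ otherwise. Put $\rho_n=n^d1_{[0,1/n]^d}$, and use the same symbol for convolution with $\rho_n$.

Let $\Phi_n$ be the space of filters $\varphi$ with Fourier transform
$$\hat\varphi(\xi)=P(\xi/n)\prod_{j=1}^d\beta(\xi_j/n)^{3n},\qquad \beta(x)=\frac{1-e^{-i\ell x/3}}{i\ell x/3}, \tag{3}$$
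where $P$ is a complex polynomial with exponents in $\{1,\dots,n\}^d$. This space has dimension $n^d$. Its elements are combinations of derivatives of a B-spline. They are square integrable, are supported by $[0,\ell]^d$, and have integral zero.

Let $f\ne0$ be square integrable with compact support, and let $B$ be a compact box or the empty set. Choose an orthonormal basis $(b_i)$ of $\{1_{B^c}(f*\varphi):\varphi\in\Phi_n\}$, put $v_i=\rho_n*b_i$, and set
$$\gamma_n(t)=n^{-d}\int\Big|\sum_iv_i(x-t)\overline{v_i(x)}\Big|\,dx .$$
This function is even, continuous and independent of the basis. Let $Z_{n,r}$ be the $r$-fold sumset of $\{0\}\cup\{\gamma_n>1/r\}$, and define
$$N(f,B)=\bigcup_{r\ge1}\limsup_nZ_{n,r}.$$
In particular, $0\in N(f,B)$.

A *balanced combination* of $U$ is a finite sum $\sum k_\tau\tau$ over distinct points of $U$, with integer coefficients that are not all zero and satisfy $\sum k_\tau=0$. Put $\Lambda_\varepsilon=\Lambda-\sum_{|J(\tau)|>\varepsilon}J(\tau)\delta_\tau$. Call $(f,\Lambda)$ *generic* if:

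- **(G1)** $U$ is dense.
- **(G2)** $\lim_{\varepsilon\to0}\limsup_n n^{-d}\|\rho_n*\Lambda_\varepsilon\|^2_{L^2(I)}=0$ for every bounded open box $I$.
- **(G3)** $\nabla\Lambda_\varepsilon\to0$ in $H^{-d-1}_{\rm loc}$ as $\varepsilon\to0$.
- **(G4)** For $B=\emptyset$ and for Lebesgue almost every box $B$, no balanced combination of $U$ lies in $N(f,B)$.

Genericity is preserved by translating or scaling $f$ or $\Lambda$, and by adding a constant to $\Lambda$. By (G3), if two generic noises have the same jumps on an open box, their difference is constant there.

The following proposition is proved in Appendix B.

**Proposition 1.** *Let $(f,\Lambda)$ and $(g,\Lambda')$ be generic. Let $K,K'$ be compact boxes containing $\operatorname{supp}f+[0,\ell]^d$ and $\operatorname{supp}g+[0,\ell]^d$, respectively. Let $B$ be empty, or let $B$ be a compact box and $f\ne g$. Let $W$ be a bounded open box containing a translate of $B\cup K$ and a translate of $B\cup K'$. Suppose that $\Lambda=\Lambda'$ and $J=J'$ on $W-B$, and that*
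$$\varphi*f*\Lambda=\varphi*g*\Lambda'\quad\text{on }W\qquad\text{for all }\varphi\in\textstyle\bigcup_n\Phi_n. \tag{4}$$

*(a) Then $K\not\subset B$.*

*(b) Suppose also that the condition in (G4) holds at $B$ for both pairs, and that each of $B\cup K$, $B\cup K'$ lies in a cube of side $\lambda$. Let $W$ be a cube of side greater than $2\lambda$ if $d=1$, and greater than $3\lambda$ if $d\ge2$. Then there are a compact set $S$, a vector $s$ and a real $c\ne0$ such that*
$$B\subsetneq S\subset B\cup K,\qquad B\subset S+s\subset B\cup K',$$
*and $J(\tau)=cJ'(\tau-s)$ whenever $\tau+S\subset W$. For $d=1$, this equality holds for all $\tau\in W-S$.*

### Proof of Theorem 1

Let $\mathcal G$ be the set of generic pairs with $f\in\mathcal F_L$. Its measurability and assertion (i) are Lemma 1 below. Consider two pairs as in (ii).

**Step 1. Alignment.** Put $L_1=L+\ell$, $K=K'=[0,L_1]^d$ and $W=(\ell,T)^d$. Then (4) holds. Apply Proposition 1 with $B=\emptyset$. Replace $(g,\Lambda',K')$ by $(c^{-1}g(\cdot+s),\,c\Lambda'(\cdot-s),\,K'-s)$.

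We now have a nonempty compact set $S\subset K\cap K'$, and $J=J'$ on $\{\tau:\tau+S\subset W\}$. For $d=1$ the jumps agree on $W-S$. It remains to show that $f=g$. Adding a constant to $\Lambda'$ preserves (4), because the filters have integral zero.

**Step 2. The case $d\ge2$.** Adjust this constant so that $\Lambda=\Lambda'$ on the box $E=\{\tau:\tau+S\subset W\}$. Let $B$ be the smallest box containing $K\cup K'$, and put $W'=\{t:t-B\subset E\}$. Since $S\subset B$, we have $W'\subset W$.

Let $s_j$ be the width of $S$ in direction $j$. The corresponding side of $E$ is $T-\ell-s_j$, and that of $B$ is at most $2L_1-s_j$. Every side of $W'$ is therefore at least $T-\ell-2L_1>2L_1$, so $W'$ contains a translate of $B$. If $f\ne g$, Proposition 1(a) gives $K\not\subset B$, which is false.

**Step 3. The case $d=1$.** Write $W=(w_0,w_1)$ and $K\cap K'=[k_0,k_1]$, and fix $x_0\in S$. Let $E=(e_0,e_1)$ be the maximal open interval containing $W-x_0$ on which $J=J'$. It may be unbounded. Adjust the constant so that $\Lambda=\Lambda'$ on $E$. Set
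$$m_0=\max(k_0,w_1-e_1),\qquad m_1=\min(k_1,w_0-e_0).$$
Then $m_0\le x_0\le m_1$. Choose $\ell_0,\ell_1\in(0,\ell)$ such that the condition in (G4) holds for both pairs at
$$B=[m_0-\ell_0,\ m_1+\ell_1],$$
and put $W'=(w_0+\ell_1,\,w_1-\ell_0)$. Then $W'-B=(w_0-m_1,w_1-m_0)\subset E$. The intervals $B\cup K$ and $B\cup K'$ have length at most $\lambda=L_1+2\ell$, and $|W'|>2\lambda$.

Suppose $f\ne g$, and let $S_1,s,c$ be given by Proposition 1(b) for $B$ and $W'$. Both $B$ and $B-s$ lie in $S_1$, so $|s|\le\lambda$. Hence infinitely many $\tau\in U$ satisfy $\tau,\tau-s\in W'-B$. For each of them $\tau-s\in U'\cap E\subset U$. If $s\ne0$, two such points give a balanced combination equal to zero, contrary to (G4). Thus $s=0$, and then $c=1$.

It follows that $J=J'$ on $W'-S_1$ and that $S_1\subset B\cup[k_0,k_1]$. Take $x\in S_1\setminus B$. If $x>m_1+\ell_1$, then $m_1<k_1$, so $m_1=w_0-e_0$. Since also $x-m_1\le L_1$, the open interval $W'-x$ contains $e_0$. If $x<m_0-\ell_0$, it contains $e_1$ for the same reason. Both cases contradict the maximality of $E$. Hence $f=g$.

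**Step 4. The noise for $d=1$.** With these normalizations, $f*(\Lambda-\Lambda')$ is constant on $(0,T)$. Write $\Lambda-\Lambda'=Y_-+Y_+$, with supports in $(-\infty,\ell-x_0]$ and $[T-x_0,\infty)$.

The supports of $f*Y_-$ and $f*Y_+$ lie on opposite sides of the nonempty interval $(L_1-x_0,T-x_0)\subset(0,T)$. So the constant is zero, and these convolutions are supported by $(-\infty,0]$ and $[T,\infty)$, respectively. By Titchmarsh's theorem [8, Theorem 4.3.3], applied after a cutoff, the corresponding endpoints of supports add under convolution. Thus $Y_-$ and $Y_+$ vanish on $(0,T)-\operatorname{supp}f$. ∎

### Proofs of Theorem 2 and Corollary 1

It suffices to prove $r_{n,m}\to0$ for fixed $m$, since then $m_n\to\infty$. Write $\Theta=\Theta_m$.

**Step 1. Continuity.** Take a dense sequence $(\phi_j)$ in $C_c^\infty((0,T)^d)$, and put
$$\xi_j=\langle f*\Lambda,\phi_j\rangle,\qquad \xi_{j,n}=(T/n)^d\sum_k\phi_j(t_{k,n})X(t_{k,n}).$$
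Suppose $\theta_n\to\theta$. Under $\theta_n$, both $(\xi_j)_{j\le q}$ and $(\xi_{j,n})_{j\le q}$ converge in law to $(\xi_j)_{j\le q}$ under $\theta$.

Indeed, a linear combination of either vector has the form $\int h_n\,d\Lambda$. The $h_n$ have a common bounded support and converge in $L^2$ to the integrand $h$ of the limiting combination. The characteristic exponents $\Psi_n$ of $\mu_n$ converge locally uniformly and satisfy $|\Psi_n(x)|\le C(1+x^2)$. Hence $\int\Psi_n(h_n)\to\int\Psi(h)$.

**Step 2. A measurable rule.** Choose an $\varepsilon$-net $g_1,\dots,g_r$ with respect to $D$ for the kernels in $\Theta$. Assign each kernel to its nearest net point, breaking ties by the smallest index.

For each $i$, the sequences $\xi$ produced by pairs in $\mathcal G$ with kernel assigned to $g_i$ form an analytic set. These sets are disjoint by Theorem 1(ii). Lusin's separation theorem [11, Theorem 14.7] gives a Borel rule $i(\xi)$ such that $D(g_{i(\xi)},f)\le\varepsilon$ almost surely for every $\theta\in\Theta$.

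**Step 3. A continuous rule.** Consider rules $a=(a_1,\dots,a_r)$ with values in the probability simplex that are continuous functions of finitely many $\xi_j$. By Step 1, their risks
$$R_a(\theta)=\mathsf E_\theta\sum_ia_i(\xi)D(g_i,f)$$
form a convex subset of $C(\Theta)$. For any probability measure $\pi$ on $\Theta$, such rules approximate the rule of Step 2 in $L^1$ of the mixture law. Thus $\inf_a\int R_a\,d\pi\le\varepsilon$.

Some $R_a$ must satisfy $\max R_a<2\varepsilon$. Otherwise, separating the risks from the open convex set $\{R:\max R<2\varepsilon\}$ would give a probability measure $\pi$ with $\int R_a\,d\pi\ge2\varepsilon$ for all $a$.

Apply this rule to the $\xi_{j,n}$. By Step 1 and compactness, its maximal risk is below $2\varepsilon$ for large $n$. Finally, output the $g_j$ that minimizes $\sum_ia_iD(g_j,g_i)$. The triangle inequality gives $D(g_j,f)\le3\sum_ia_iD(g_i,f)$. So $\limsup_n r_{n,m}\le6\varepsilon$, which proves Theorem 2.

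**Step 4. The stable case.** For an $S\alpha S$ integrator, the Poisson law of large numbers gives almost surely
$$\varepsilon^\alpha\,\#\{\tau\in Q:|J(\tau)|>\varepsilon\}\to C_\alpha|Q|,\qquad\varepsilon\to0,$$
where $C_\alpha>0$ depends only on $\alpha$. This holds simultaneously for all rational boxes $Q$, and hence for all boxes. Impose this Borel condition on the triples $(f,\alpha,\Lambda)$. The equality of jumps in Theorem 1(ii) then forces $\alpha=\alpha'$ and $|c|=1$. Steps 1–3 and the construction of Section 3 therefore apply to the pseudometric of Corollary 1. ∎

### Proof of Theorem 3

Let $h\ge0$ be smooth with support $[0,\varepsilon]$, where $\varepsilon$ is small, and put $f_r=h+h(\cdot-r)$.

(i) Suppose $T<L$ and $T+\varepsilon<r\le L-\varepsilon$. On $[0,T]$, the process $f_r*\Lambda$ is the sum of two independent copies of $h*\Lambda$. Its law does not depend on $r$.

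Suppose (L1) fails, and take $f=h$ and $g=h+h*h$. Their supports have different lengths, and $g*\Lambda=f*(\Lambda+h*\Lambda)$. Condition on the non-Gaussian part of $\Lambda$ and on its Gaussian part outside $[-L,T]$. On $[-L,T]$, passing to $\Lambda+h*\Lambda$ adds a continuous adapted drift to a Brownian motion. An adapted drift that is almost surely square integrable gives a law absolutely continuous with respect to Wiener measure [14, Theorem 7.4]. Hence the law of $g*\Lambda$ on $[0,T]$ is absolutely continuous with respect to that of $f*\Lambda$.

Suppose (L1) holds and (L2) fails. With positive probability there is no jump in $[-L,T]$. On this event, all kernels with the same integral produce the same deterministic constant path.

An estimator consistent at both kernels would converge almost surely under both laws along a subsequence. The laws would then be mutually singular.

(ii) Take $r=L-\varepsilon$, with $\varepsilon$ so small that $E=(T-r,r-\varepsilon)\cap(0,T)$ is nonempty. The noise on $E$ enters the observed path of $f_r*\Lambda$ only through $h$. The noise on $E-r$ enters only through $h(\cdot-r)$. Interchanging the noise on these disjoint intervals preserves both its law and the observed path, and almost surely changes its jumps. ∎

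## Appendix B: Auxiliary statements

### The algebra of shifts

Let $\mathcal C$ be the $*$-algebra of finite formal sums $x=\sum_t\psi_tu_t$, where $t\in\mathbb R^d$ and each $\psi_t\in L^\infty(\mathbb R^d)$ has bounded support. The rules are
$$u_su_t=u_{s+t},\qquad u_t^*=u_{-t},\qquad u_t\psi=\psi(\cdot-t)u_t .$$
Put $\operatorname{Tr}x=\int\psi_0$ and $\|x\|_2^2=\sum_t\|\psi_t\|_2^2$, and let $\mathcal L^2$ be the completion of $\mathcal C$.

The algebra $\mathcal C$ also acts on $L^2(\mathbb R^d)$ by multiplications and translations. If the shifts occurring in $x$ are at mutual distance at least $1/n$, the integral kernels of the operators $\psi_tu_t\rho_n$ have essentially disjoint supports. Hence
$$n^{-d}\|x\rho_n\|_{\rm HS}^2=\|x\|_2^2, \tag{5}$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

**Lemma 1.** *The generic pairs form a Borel subset of $\mathcal F_L\times\Omega$. Under (L1), (L2), the pair $(f,\Lambda)$ is almost surely generic for every $f\in\mathcal F_L$.*

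*Proof.* The value $\gamma_n(t)$ is jointly Borel in $(f,B,t)$ and continuous in $t$. So membership in $N(f,B)$ is jointly Borel. The points of $U$ can be enumerated measurably, and Fubini's theorem handles the quantifier in (G4). In (G2) and (G3), rational $\varepsilon$ suffice, since $\Lambda_\varepsilon$ is locally a right-continuous step function of $\varepsilon$. This proves measurability.

Condition (G1) follows from (L2). By (L1), $\Lambda_\varepsilon$ is a constant plus the compensated sum $M_\varepsilon$ of the jumps of size at most $\varepsilon$. Put $v_\varepsilon=\int_{|x|\le\varepsilon}x^2\nu(dx)$. For a smooth cutoff $\psi$, the process $\varepsilon\mapsto\psi M_\varepsilon$ is an $H^{-d}$-valued martingale with second moment $Cv_\varepsilon$. Doob's inequality gives (G3).

For a large cube $Q$, the quantity $n^{-d}\|\rho_n*(1_QM_\varepsilon)\|_2^2$ is the average, over all translates of the grid of mesh $1/n$, of $\sum_AM_\varepsilon(A\cap Q)^2$. Here $A$ runs over the grid cells. For each grid, the variables
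$$M_\varepsilon(A\cap Q)^2-\sum_{\tau\in A\cap Q,\ |J(\tau)|\le\varepsilon}J(\tau)^2$$
are independent double Poisson integrals with mean zero and variance $2v_\varepsilon^2|A\cap Q|^2$. So the quantity converges to $\sum_{\tau\in Q,\,|J(\tau)|\le\varepsilon}J(\tau)^2$, with mean square error $O(n^{-d})$. Along powers of $2$ the convergence is almost sure. The constant part of $\Lambda_\varepsilon$ is negligible, and (G2) follows.

Now fix $f$ and $B$. Let $t_1,\dots,t_m\in\{\gamma_n>1/r\}$ be at mutual distance at least $1/n$. Choose functions $|\psi_j|\le1$, supported by a fixed bounded set, with $n^{-d}\sum_i\langle\psi_ju_{t_j}v_i,v_i\rangle=\gamma_n(t_j)$. For $x=\sum_j\psi_ju_{t_j}$, the Cauchy–Schwarz inequality and (5) give
$$m/r\le n^{-d}\sum_i\langle x\rho_nb_i,v_i\rangle\le\|x\|_2\le C\sqrt m .$$
Thus $\{\gamma_n>1/r\}$ is covered by $Cr^2$ cubes of side $2/n$. Consequently $|Z_{n,r}|\le C_rn^{-d}$, and $N(f,B)$ is Lebesgue null by the Borel–Cantelli lemma.

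By the multivariate Mecke formula, the expected number of tuples of distinct jump locations with a prescribed nontrivial integer combination in this null set is zero. A countable union and Fubini's theorem give (G4). ∎

Left multiplication by $\mathcal C$ on $\mathcal L^2$ generates a von Neumann algebra $\mathcal M$ with faithful normal semifinite trace $\operatorname{Tr}$. It is the crossed product of $L^\infty(\mathbb R^d)$ by the *discrete* group $\mathbb R^d$. For a bounded box $K$, the algebra $1_K\mathcal M1_K$ is finite. Its affiliated operators form a $*$-algebra containing $1_K\mathcal L^21_K$. Let $\mathcal U$ be the union of these $*$-algebras.

Write $\mathsf R(x)$ for the range projection of $x$, and put $\operatorname{rk}x=\operatorname{Tr}\mathsf R(x)$. We use three standard facts.

- **(M1)** A closed subspace of $\mathcal L^2$ invariant under left multiplication by $\mathcal C$ equals $\{x:xp=0\}$ for a unique projection $p\in\mathcal M$. This is the commutation theorem [5, Part I, Chapter 5].
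- **(M2)** We have $x\mathcal U=\mathsf R(x)\mathcal U$. Sums and intersections of these ideals correspond to joins and meets of projections, and traces add over direct sums. Also $\operatorname{rk}x=\operatorname{rk}x^*$, and multiplication cannot increase rank. See [2].
- **(M3)** Rank is lower semicontinuous under $\mathcal L^2$ convergence [6, Lemma 3.4].

Facts (M2) and (M3) also hold for matrices. In particular, the row $[x,y]$ has rank $\operatorname{Tr}(\mathsf R(x)\vee\mathsf R(y))$.

Every character $\eta$ of the discrete group $\mathbb R^d$ defines a trace preserving automorphism $\vartheta_\eta(\psi u_t)=\eta(t)\psi u_t$, which extends to $\mathcal M$ and $\mathcal U$. For a projection $p=\sum_t\psi_tu_t\in\mathcal U$, let $\Gamma(p)$ be the group generated by $\{t:\psi_t\ne0\}$. Then $\vartheta_\eta p=p$ exactly when $\eta=1$ on $\Gamma(p)$. By duality, these characters determine $\Gamma(p)$.

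Let $S(p)$ be the smallest closed set $S$ with $p\le1_S$. For open $I$, we have $1_Iu_\tau p\ne0$ exactly when $\tau\in I-S(p)$.

For bounded $I$ and $K$, the series $1_I\Lambda1_K=\sum_\tau J(\tau)1_Iu_\tau1_K$ converges in $\mathcal L^2$. This defines $1_I\Lambda x$ for $x\in\mathcal U$. We define $1_I\Lambda[a]x$ in the same way, with coefficients $a:U\to\mathbb C$ in place of $J$.

### Recovering jumps from a projection

Call $(\Lambda,p)$ *free* if $U$ is dense, $p\in\mathcal U$ is a nonzero projection, and no balanced combination of $U$ lies in $\Gamma(p)$. Write $\langle A\rangle$ for the group generated by $A-A$.

For a free pair, $\sigma\in U$ and $|z|=1$, there are a character $\eta$ and a constant $\zeta$ with
$$\vartheta_\eta p=p,\qquad \eta=\zeta\ \text{ on }U\setminus\{\sigma\},\qquad\eta(\sigma)=z\zeta. \tag{6}$$
To obtain $\eta$, map $\gamma+\sum k_\tau\tau\in\Gamma(p)\oplus\langle U\rangle$ to $z^{k_\sigma}$, and extend this character to $\mathbb R^d$.

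**Lemma 2.** *Let $(\Lambda,p)$ be free, $I$ a bounded open set, and $\eta$ a character. Put*
$$r(a)=\operatorname{rk}\big[\,1_I\Lambda[a]p,\ \vartheta_\eta(1_I\Lambda[a]p)\,\big].$$
*Then $r(a)\le r(J)$ for every finitely supported $a$. If $I$ contains a translate of $S(p)$, then $\operatorname{rk}(1_I\Lambda p)=\operatorname{Tr}p$, and*
$$x=px\in\mathcal U,\quad1_I\Lambda x=0\quad\Longrightarrow\quad x=0. \tag{7}$$

*Proof.* First we show that, for matrices $x,y$ over $\mathcal U$,
$$\operatorname{rk}(x+zy)\ge\operatorname{rk}x\quad\text{for all but countably many }z\in\mathbb C. \tag{8}$$
Let $e=\mathsf R(x^*)$, and choose $k=ek$ with $kx=e$. Then $\operatorname{rk}(x+zy)\ge\operatorname{rk}(e+zkye)$. Let $e_z\le e$ be the kernel projection of $e+zkye$ within $e$. The ideals generated by the $e_z$ lie in distinct eigenspaces of left multiplication by $kye$, so their sum is direct. Hence $\sum_z\operatorname{Tr}e_z\le\operatorname{Tr}e$, which proves (8).

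By (6), rotating one coordinate of $a$ does not change $r(a)$. A circle is uncountable, so (8) shows that replacing a nonzero coordinate by any complex number cannot increase $r$. Replace the coordinates of $J$ one at a time by those of $a$, and use (M3). This gives $r(a)\le r(J)$.

For the last assertions, take $\eta=1$ and $a=1_{\{\sigma\}}$, where $\sigma\in U$ and $\sigma+S(p)\subset I$. We obtain $\operatorname{rk}(1_I\Lambda p)=\operatorname{Tr}p$. Thus $\mathsf R((1_I\Lambda p)^*)=p$, which gives (7). ∎

**Lemma 3.** *Let $(\Lambda,p)$ be free, and let the bounded open set $I$ contain a translate of $S=S(p)$. Then $q=\mathsf R(1_I\Lambda p)$ satisfies*
$$\Gamma(q)=\Gamma(p)\oplus\langle U\cap(I-S)\rangle .$$

*Proof.* We must show that $\vartheta_\eta$ fixes $q$ exactly when it fixes $p$ and $\eta$ is constant on $U\cap(I-S)$. These two conditions clearly suffice.

Conversely, suppose $\vartheta_\eta q=q$. Then $r(J)=\operatorname{Tr}p$, so $r(a)\le\operatorname{Tr}p$ for all finitely supported $a$. Fix $\sigma\in U$ with $\sigma+S\subset I$. The choice $a=1_{\{\sigma\}}$ gives $\operatorname{Tr}(p\vee\vartheta_\eta p)\le\operatorname{Tr}p$. Hence $\vartheta_\eta p=p$.

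Suppose that $\tau\in U\cap(I-S)$ and $\eta(\tau)\ne\eta(\sigma)$. Put $v=1_Iu_\tau p\ne0$. Taking $a=1_{\{\sigma,\tau\}}$ and performing invertible column operations gives $\operatorname{rk}[u_\sigma p,v]\le\operatorname{Tr}p$. Therefore
$$v=u_\sigma k,\qquad k=pk\ne0 .$$
In particular, $1_Ou_\tau p=0$ for the nonempty open set $O=I\setminus(\sigma+S)$. This conclusion holds for every point of $U$ at which $\eta$ differs from $\eta(\sigma)$.

The sets $O-\kappa$, $\kappa\in U$, cover $\mathbb R^d$. Choose $\kappa\in U$ with $1_Ou_\kappa k\ne0$. By the preceding paragraph $\eta(\kappa)=\eta(\sigma)$, and $\kappa\notin\{\sigma,\tau\}$.

Take $a=1_{\{\sigma,\tau\}}+z1_{\{\kappa\}}$ with $z\ne0$, and put $y_z=u_\sigma p+z1_Iu_\kappa p$. Since $y_zk-v=z1_Iu_\kappa k$, column operations give
$$\operatorname{Tr}p\ge r(a)=\operatorname{rk}[y_z,v]=\operatorname{rk}[y_z,1_Iu_\kappa k].$$
Let $z\to0$. By (M3), $\mathsf R(1_Iu_\kappa k)\le\mathsf R(u_\sigma p)\le1_{\sigma+S}$. This contradicts the choice of $\kappa$. ∎

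**Lemma 4.** *Let $(\Lambda,p)$ and $(\Lambda',p')$ be free. Suppose that each of $S=S(p)$ and $S'=S(p')$ lies in a cube of side $\lambda$. Let $W$ be an open cube of side greater than $2\lambda$ if $d=1$, and greater than $3\lambda$ if $d\ge2$. If*
$$\mathsf R(1_W\Lambda p)=\mathsf R(1_W\Lambda'p'),$$
*then there are $s$ and a real $c\ne0$ such that $S'=S+s$ and $J(\tau)=cJ'(\tau-s)$ whenever $\tau+S\subset W$. For $d=1$, the equality holds on $W-S$.*

*Proof.* For each open $I\subset W$, the projection $q_I=\mathsf R(1_I\Lambda p)$ is the same for both pairs. The hypotheses are preserved if either pair is translated by $(J,p)\mapsto(J(\cdot-s),u_s^*pu_s)$.

**Step 1. A common jump location.** For $d=1$, write $W=(w_0,w_1)$ and translate so that $\min S=\min S'=0$. For $t\in(w_0+\lambda,w_1)$, Lemma 3 gives
$$\Gamma_t:=\Gamma(q_{(w_0,t)})=\Gamma(p)\oplus\langle U\cap(w_0-\max S,\,t)\rangle .$$
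By freeness, $\bigcap_{t'>t}\Gamma_{t'}\ne\Gamma_t$ exactly when $t\in U$. The same holds for $U'$. Hence $U$ and $U'$ agree on $(w_0+\lambda,w_1)$. Choose $\sigma\in U\cap(w_0+\lambda,w_1-\lambda)$, and put $I=(w_0,\sigma)$.

For $d\ge2$, choose $\sigma\in U$ such that $\sigma+S$ is at distance greater than $\lambda$ from $W^c$. For compact $A\subset\sigma+S$, Lemma 3 applies to $W\setminus A$. It shows that $\Gamma(q_{W\setminus A})\ne\Gamma(q_W)$ exactly when some $\tau\in U$ satisfies $\emptyset\ne(\tau+S)\cap W\subset A$. By the distance condition, this means $\tau+S\subset A$. The same criterion holds for the primed pair.

Apply the criterion first to $A=\sigma+S$, and then to the resulting translate of $S'$. We obtain
$$\tau+S\subset\sigma'+S'\subset\sigma+S\qquad\text{for some }\sigma'\in U',\ \tau\in U.$$
A nonempty compact set contains no nonzero translate of itself, so these sets coincide. Translate so that $\sigma'=\sigma$ and $S'=S$. Put $I=W\setminus(\sigma+S)$. Then $I-S'=(W-S')\setminus\{\sigma\}$.

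In both cases $\sigma\in U\cap U'$, the set $\sigma+(S\cup S')$ lies in $W\setminus I$, and $I$ contains a closed cube of side $\lambda$.

**Step 2. Equality of the projections.** Take $\eta$ as in (6) with $z=-1$. It fixes $q_I$. By Lemma 3 for the primed pair, it fixes $p'$ and equals a constant $\zeta'$ on $U'\cap(I-S')$.

In fact, $\eta=\zeta'$ on all of $U'\cap(W-S')\setminus\{\sigma\}$. For $d\ge2$ this is the same set. For $d=1$, the common jump locations in $(w_0+\lambda,\sigma)$ give $\zeta'=\zeta$, and the remaining points of $U'$, which lie in $(\sigma,w_1)$, belong to $U$.

By (M2), $1_W\Lambda p=1_W\Lambda'k$ for some $k=p'k$. Put $k'=\vartheta_\eta k$, so that $k'=p'k'$. Applying $\vartheta_\eta$ gives
$$\zeta1_W\Lambda'k-2\zeta J(\sigma)u_\sigma p=\zeta'1_W\Lambda'k'-(\zeta+\zeta')J'(\sigma)u_\sigma k'.$$
Multiplication by $1_I$ removes the terms containing $u_\sigma$. Then (7) gives $\zeta k=\zeta'k'$. Substituting this back shows that $k=cp$ for a scalar $c\ne0$. Thus $p\le p'$. Both projections have trace $\operatorname{Tr}q_W$ by Lemma 2, so $p=p'$.

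**Step 3. Equality of the jumps.** We now have
$$\sum_\tau(J-cJ')(\tau)\,1_Wu_\tau p=0 .$$
Terms from different cosets of $\Gamma(p)$ are orthogonal. Each coset contains at most one point of $U$ and at most one point of $U'$. So a nonzero coefficient at $\tau\in W-S$ requires a point $\tau'\ne\tau$ with
$$(\tau+S)\cap W=(\tau'+S)\cap W\ne\emptyset .$$
This is impossible if $\tau+S\subset W$.

For $d=1$ it is impossible in every case. Say $\tau<\tau'$. Then $\tau+\min S\le w_0$ and $\tau'+\max S\ge w_1$. A common point of the two translates is within $\lambda$ of both endpoints of $W$, contrary to $|W|>2\lambda$. Finally, $c$ is a ratio of jumps and is therefore real. ∎

### From filtered paths to projections

Fix a free ultrafilter $\omega$ on the powers of $2$. A *family* $F=(F_n)$ consists of linear maps $F_n:\mathbb C^{n^d}\to L^2(K)$ with uniformly bounded operator norms, where $K$ is a fixed compact box. Let $\mathcal H$ be the Hilbert ultraproduct of the spaces of Hilbert–Schmidt maps $\mathbb C^{n^d}\to L^2(\mathbb R^d)$, with norm
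$$\|F\|_\omega^2=\lim_\omega n^{-d}\|F_n\|_{\rm HS}^2 .$$

By (5), the map $\pi_F(x)=(x\rho_nF_n)_n$ extends from $\mathcal C$ to a bounded map $\mathcal L^2\to\mathcal H$ of norm at most $\sup_n\|F_n\|$. It commutes with left multiplication by $\mathcal C$. By (M1), there is a projection $p_F$ such that
$$\pi_F(x)=0\iff xp_F=0 .$$
Three properties follow directly:

- $p_{F+G}\le p_F\vee p_G$.
- $p_{FA}\le p_F$ for every bounded sequence of matrices $A=(A_n)$.
- If all $F_n$ map into $L^2(Q)$ with $Q$ compact, then $p_F\le1_Q$.

Call $F$ *tame* if $\|(1-\Pi_n)F_n\|\to0$ for some fixed finite partition of $K$ into boxes. Here $\Pi_n$ projects onto the functions that are, on each box, polynomials of degree less than $n$ in each variable.

**Lemma 5.** *(i) If $F$ is tame and $p_F=0$, then $\|F\|_\omega=0$.*

*(ii) Let $\Lambda,\Lambda'$ satisfy (G2), and let $F,G$ be families. If $\Lambda*F_nv=\Lambda'*G_nv$ on a bounded open box $W$ for all $n$ and $v$, then*
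$$\mathsf R(1_W\Lambda p_F)=\mathsf R(1_W\Lambda'p_G).$$

*Proof.* (i) Let $F_{n,i}$ be the columns of $F_n$, and put
$$w_n(\xi)=(2\pi)^{-d}\sum_i|\hat F_{n,i}(n\xi)|^2 .$$
Bessel's inequality bounds $w_n$ uniformly, and $\int w_n=n^{-d}\|F_n\|_{\rm HS}^2$.

The normalized Legendre polynomials on $[-1,1]$ satisfy
$$|P_k(x)|\le C(1-x^2)^{-1/4},\qquad\int_{-1}^1(1-x^2)P_k'(x)^2\,dx=k(k+1);$$
see [20, Theorem 7.3.3] for the inequality. Use a smooth cutoff near $\pm1$. For every $\varepsilon>0$, each $P_k1_{[-1,1]}$ with $k<n$ is then within $\varepsilon$ in $L^2$ of a function whose derivative has norm at most $C_\varepsilon n$. Its Fourier mass outside $[-Rn,Rn]$ therefore tends to zero as $R\to\infty$, uniformly in $n$ and $k<n$.

The range of $\Pi_n$ has an orthonormal basis of $O(n^d)$ rescaled products of these polynomials. Tameness thus gives
$$\lim_{R\to\infty}\limsup_n\int_{|\xi|>R}w_n=0 .$$
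If $p_F=0$, then $\lim_\omega\int|\hat\rho_1|^2w_n=0$. Since $\hat\rho_1\ne0$ almost everywhere, the uniform bound and the tail estimate imply $\lim_\omega\int w_n=0$.

(ii) Let $K$ be a box supporting the ranges of all $\rho_nF_n$ and $\rho_nG_n$. Let $W_0$ be an open box with closure in $W$. For large $n$, the identity convolved with $\rho_n$ holds on $W_0$.

Split $\Lambda$ into its jumps larger than $\varepsilon$ and the remainder $\Lambda_\varepsilon$. The first part contributes $\pi_F(x_\varepsilon)$, where $x_\varepsilon\in\mathcal C$ and $x_\varepsilon\to1_{W_0}\Lambda1_K$ in $\mathcal L^2$. The remainder satisfies
$$n^{-d}\|1_{W_0}(\Lambda_\varepsilon*\rho_nF_n)\|_{\rm HS}^2\le|K|\,\|F_n\|^2\,n^{-d}\|\rho_n*\Lambda_\varepsilon\|^2_{L^2(W-K)} .$$
It is negligible by (G2). Treat $\Lambda'$ in the same way. Letting $\varepsilon\to0$ and then $W_0\uparrow W$ gives
$$\pi_F(A)=\pi_G(A'),\qquad A=1_W\Lambda1_K,\quad A'=1_W\Lambda'1_K .$$
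Hence $\pi_F(yA)=\pi_G(yA')$ for $y\in\mathcal C$, and by strong density for all $y\in\mathcal M$. Thus $Ap_F$ and $A'p_G$ have the same left annihilator in $\mathcal M$, and so the same range projection. ∎

**Lemma 6.** *Let $f,h\in L^2$ have compact support, with $h\ne0$. For $\varphi\in\Phi_n$ and every multi-index $\gamma$ of order $n$,*
$$\|\partial^\gamma(f*\varphi)\|_\infty\le(Cn)^n\|h*\varphi\|_2 .$$

*Proof.* Normalize $P$ in (3) so that $\log|P|$ has mean zero on the unit torus. Mahler's coefficient inequality [16] gives $|P(z)|\le\prod_j(1+|z_j|)^n$. Also $|\beta(x)|\le C/(1+|x|)$ for real $x$. Therefore
$$|\xi^\gamma\hat\varphi(\xi)|\le(Cn)^n\prod_j(1+|\xi_j|/n)^{-1},$$
and so $\|\partial^\gamma(f*\varphi)\|_\infty\le\|f\|_2\|\partial^\gamma\varphi\|_2\le(Cn)^n$.

Now take means over the complex torus $|z_1|=\dots=|z_d|=n$. The mean of $\log|P(z/n)|$ is zero. By subharmonicity, the mean of $\log|\beta(z_j/n)|$ is at least $\log|\beta(0)|=0$. The mean of $\log|\hat h|$ is at least its mean over the unit torus, which is finite.

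Hence $|\hat h\hat\varphi|\ge1/C$ at some point of this torus. On the other hand, compact support gives $|\hat h\hat\varphi|\le C^n\|h*\varphi\|_2$ there. Thus $\|h*\varphi\|_2\ge C^{-n}$, and the claim follows. ∎

**Proof of Proposition 1.**

**Step 1. Joint normalization.** Consider the map
$$\Phi_n\ni\varphi\mapsto\big(1_{B^c}(f*\varphi),\ 1_{B^c}(g*\varphi),\ 1_B((f-g)*\varphi)\big)\in(L^2)^3 .$$
Put $h=f$ if $B=\emptyset$, and $h=f-g$ otherwise. The norm of the triple is at least $\|h*\varphi\|_2/2$, so the map is injective. Identify $\Phi_n$ with $\mathbb C^{n^d}$ so that it becomes an isometry $(F_n,G_n,H_n)$.

Take a fixed, sufficiently fine partition into boxes that is compatible with $B$. By Lemma 6, Taylor polynomials of degree less than $n$ approximate $f*\varphi$ and $g*\varphi$ on each cell with error at most $2^{-n}\|h*\varphi\|_2$. Thus $F,G,H$ are tame for a common partition. So are their sums and their right multiples by bounded sequences of matrices.

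By (4) and the equality of the noises on $W-B$,
$$\Lambda*(F+H)=\Lambda'*G,\qquad\Lambda*F=\Lambda'*(G-H)\qquad\text{on }W. \tag{9}$$

**Step 2. Nondegeneracy.** Let $e=(e_n)$ be orthogonal projections with $\|Fe\|_\omega=0$. Then $p_{Fe}=0$. By (9) and Lemma 5(ii), $1_W\Lambda'p_{(G-H)e}=0$.

The pair $(\Lambda',1_{B\cup K'})$ is free by (G1) and (G4). So (7) gives $p_{(G-H)e}=0$, and Lemma 5(i) gives $\|(G-H)e\|_\omega=0$. The ranges of $G_n$ and $H_n$ are orthogonal. The isometry therefore yields
$$\lim_\omega n^{-d}\operatorname{tr}e_n=\|Fe\|_\omega^2+\|(G-H)e\|_\omega^2=0. \tag{10}$$

Applied to $e_n=1$, this shows that $\|F\|_\omega>0$. Hence $p_F\ne0$ by Lemma 5(i). Since $p_F\le1_{K\setminus B}$, assertion (a) follows. The same argument applies to $G$.

**Step 3. Removing the normalization.** Write $F_n=V_nA_n$ in polar form, and let $e_n^\varepsilon$ be the spectral projection of $A_n$ for $[0,\varepsilon]$. Then
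$$\lim_{\varepsilon\to0}\lim_\omega n^{-d}\operatorname{tr}e_n^\varepsilon=0 .$$
Otherwise, for some $b>0$, the projections onto the $\lceil bn^d\rceil$ lowest singular directions of $F_n$ would contradict (10).

We have $p_F\le p_V$. Conversely, $V(1-e^\varepsilon)$ is a bounded right multiple of $F$. It converges to $V$ in $\mathcal H$ as $\varepsilon\to0$, with operator norms at most one. Hence $\pi_F(x)=0$ implies $\pi_V(x)=0$, and $p_F=p_V$.

The range of $V_n$ is exactly the space used to define $\gamma_n$ for $(f,B)$. Let $\Gamma_0$ be the group generated by $\{t:\lim_\omega\gamma_n(t)>0\}$. Each element of $\Gamma_0$ belongs to $Z_{n,r}$ for some fixed $r$ and infinitely many $n$. Thus $\Gamma_0\subset N(f,B)$. Moreover,
$$|\langle\pi_V(\psi u_t),\pi_V(\psi'u_{t'})\rangle|\le\|\psi\|_\infty\|\psi'\|_\infty\lim_\omega\gamma_n(t-t').$$
If $\eta=1$ on $\Gamma_0$, it follows that $\|\pi_V(\vartheta_\eta x)\|_\omega=\|\pi_V(x)\|_\omega$ for all $x$. Hence $\vartheta_\eta p_V=p_V$. Applying the same reasoning to $G$, we obtain
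$$\Gamma(p_F)\subset N(f,B),\qquad\Gamma(p_G)\subset N(g,B). \tag{11}$$

**Step 4. Conclusion.** Put $p=1_B+p_F$ and $p'=1_B+p_G$. These are projections, with
$$1_B\le p\le1_{B\cup K},\qquad p\ne1_B,\qquad 1_B\le p'\le1_{B\cup K'} .$$
Under the assumptions of (b), the pairs $(\Lambda,p)$ and $(\Lambda',p')$ are free by (11).

Since $p_H\le1_B$, we have $p=1_B\vee p_{F+H}$. Also $1_W\Lambda1_B=1_W\Lambda'1_B$. By (9) and Lemma 5(ii),
$$\mathsf R(1_W\Lambda p)=\mathsf R(1_W\Lambda1_B)\vee\mathsf R(1_W\Lambda p_{F+H})=\mathsf R(1_W\Lambda'p').$$
Lemma 4, with $S=S(p)$, now gives (b). ∎

For general background on the operator algebras used here, see [5, 9].
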